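\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\AA{\mathbb{A}}
\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\fm{\mathfrak{m}}
\def\one{\mathbf{1}}
\def\ev{\mathrm{ev}}
\def\hgt{\mathrm{ht}}
\def\den{\mathrm{den}}
\def\ord{\mathrm{ord}}
\def\pol{\mathrm{pol}}
\def\Inv{\mathrm{Inv}}

\title{Alcove walks and the denominators of Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ram--Yip formula writes a Macdonald polynomial as a sum over alcove walks, with one
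denominator factor for each step. Many of these factors cancel. We give an alcove walk
formula that has no spurious pole at a given irreducible factor. It determines the least
common denominator of the nonsymmetric and the symmetric Macdonald polynomials for every
reduced root system. For equal parameters it yields an integral form of Knop--Sahi type in
all Lie types. In type $A$ the answer has a closed form: the multiplicity of each
irreducible factor is a number of hooks minus a number of disjoint wheels.
\end{abstract}

\section{Introduction}

Ram and Yip \cite{RY} expanded the Macdonald polynomials $E_\mu$ and $P_\lambda$ of any Lie
type by multiplying out a product of intertwining operators. Every step of an alcove walk
brings a denominator $1-q^at^b$, and the product of all of these is a common denominator for
the coefficients (see also \cite[Thm.\ 2.15]{Io}). This product is usually much too large.
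Already in type $A_1$ about half of its factors cancel. At such a factor the polynomial can
be specialized but the formula cannot.

In type $GL_n$ the integrality theorem of Knop \cite{Kn} and Sahi \cite{Sa} gives a common
denominator with one factor for each box of $\mu$. This is the denominator of the formula of
Haglund--Haiman--Loehr \cite{HHL}. Lenart \cite{Le} and Guo--Ram \cite{GR} reached such
formulas by compressing alcove walks, and Colmenarejo--Gagnon--Ram \cite{CGR} have recently
compressed the formula for Koornwinder polynomials. For a fixed number of variables the
Knop--Sahi denominator is still not minimal.

The true poles have been studied for particular families. Feigin--Jimbo--Miwa--Mukhin
\cite{FJMM} and Kasatani \cite{Ka} proved that the polynomials with admissible labels are
regular at $t^{k+1}q^{r-1}=1$, and further regular polynomials appear in \cite{KMSV}.
Cherednik \cite{Ch2} gave a sufficient condition for regularity in all types.
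Carr\'e--Goncalves--Luque \cite{CGL} developed algorithms that bound the denominator in type
$GL_n$ and applied them to staircases. To our knowledge the least common denominator has not
been determined before, even in type $A$.

We determine it for all reduced root systems. Fix an irreducible factor $\phi$ of the
Ram--Yip denominator. Theorem \ref{mainthm} expands $E_\mu$ in a basis of the lattice of
polynomials regular at $\phi$. Each coefficient is a power of a local parameter times a sum
over alcove walks with rational weights. The walks fold only at the walls where the Ram--Yip
factors become infinite, and their number is bounded independently of $\mu$. Since the
expansion is in a basis, the exact order of the pole can be read from it. This is done for
$E_\mu$ in Theorem \ref{Eden} and for $P_\lambda$ in Theorem \ref{Pden}.

Two closed formulas follow. For equal parameters and any root system of rank $n$,
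Theorem \ref{hookthm} gives a common denominator with $n$ factors for each power of $q$,
built from the exponents of ideals of positive coroots. For $\mu=-m\rho$ in type $E_8$ it
has $232m$ factors, against $1240m$ in \cite{RY}. In type $A$, Theorem \ref{typeA} states
that the multiplicity of $\phi$ in the least common denominator is
$$(\hbox{number of hooks})-(\hbox{largest number of disjoint wheels}).$$
In particular this decides exactly when a Macdonald polynomial in finitely many variables
can be specialized at $\phi=0$.

Several ingredients come from earlier work. Replacing a singular intertwiner by a Hecke
generator is Cherednik's device \cite{Ch2}, and the logarithmic coordinates are those of
Lusztig \cite{Lu}. Our two kinds of walls, and the weights attached to them, were suggested
by torus localization on the affine Springer fibres of Oblomkov--Yun \cite{OY}, although no
geometry is used below. Wheels, and the counting of zeros of the principal specialization,
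come from \cite{FJMM,Ka}. In the differential limit the role of the degrees of the Weyl
group is familiar from Opdam's work \cite{Op}.

Outside type $A$ our exact answer involves a signed sum, and we have not found a
cancellation-free rule. Section \ref{D4} shows that the type $A$ rule cannot carry over in
the same form. We also make no attempt to shorten the monomial expansion itself.

\section{Affine Weyl groups, Hecke algebras and singular walls}

We first recall what we need from \cite[\S\S2--3]{RY}, \cite{Ch1} and \cite{Mac2}, dropping
the checks from the symbols $\alpha_i^\vee$, $T_i^\vee$, $\tau_i^\vee$, $\Omega^\vee$ of
\cite{RY}. We then localize at an irreducible factor and prove Theorem \ref{mainthm}, on
which Section 3 rests.

\subsection{Affine Weyl groups}

Let $R$ be a reduced irreducible root system of rank $n$, with Weyl group $W_0$, weight
lattice $P$, coweight lattice $P^\vee$, positive coroots $R^\vee_+$ and highest coroot
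$\varphi$. Let $\rho$ be half the sum of the positive roots. An \emph{affine coroot}
$\beta=\gamma+sd$, with $\gamma\in R^\vee$ and $s\in\ZZ$, is the function
$x\mapsto\langle x,\gamma\rangle+s$. Its \emph{height} is
$\hgt\,\beta=\langle\rho,\gamma\rangle$, which is never zero. The simple affine coroots are
$\alpha_0=-\varphi+d$ and the simple coroots $\alpha_1,\ldots,\alpha_n$. The group
$W=W_0\ltimes P$ is generated by the reflections $s_0,\ldots,s_n$ and the group $\Omega$ of
elements of length zero. We write $\le$ for its Bruhat order.

Fix a point $\xi$ inside the fundamental alcove, so that $\beta>0$ means $\beta(\xi)>0$. Put
$\xi_w=w^{-1}\xi$. The \emph{alcove of $w$} is the alcove containing $\xi_w$. In passing
from $w$ to $s_iw$ one crosses the wall of $w^{-1}\alpha_i$. The set
$W^0=\{w\ |\ \xi_w\hbox{ is dominant}\}$ consists of the minimal length elements $w_\mu$ of
the cosets $X^\mu W_0$, $\mu\in P$. For $w\in W^0$,
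\begin{equation}\label{inv}
\Inv(w)=\{\beta>0\ |\ \beta(\xi_w)<0\}
=\{-\gamma+sd\ |\ \gamma\in R^\vee_+,\ 0<s<\langle\xi_w,\gamma\rangle\}.
\end{equation}

\subsection{Double affine Hecke algebras}

Let $t_\beta$ be indeterminates depending only on the length of the coroot, and let
$t_i=t_{\alpha_i}$. We allow either one indeterminate for each length, or a single
indeterminate $t$ (\emph{equal parameters}). Let $\AA=\ZZ[q^{\pm1/e},t_i^{\pm1/2}]$, where
$\langle P,P^\vee\rangle\subseteq\frac1e\ZZ$.

The polynomial representation $\AA[X]$ carries operators $T_0,\ldots,T_n$, $g\in\Omega$, and
$Y^\lambda$ for $\lambda\in P^\vee\oplus\frac1e\ZZ d$, with $Y^d=q^{-1}$. The $T_i$ and $g$
generate the affine Hecke algebra of $W$, with $(T_i-t_i^{1/2})(T_i+t_i^{-1/2})=0$. As a
module for this algebra, $\AA[X]$ is induced from the character $T_i\one=t_i^{1/2}\one$,
$i\ne0$. Hence $\{T_w\one\ |\ w\in W^0\}$ is an $\AA$-basis of $\AA[X]$. There is also a
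linear functional $\ev$, the principal specialization, with
$$\ev(\one)=1,\qquad \ev\circ T_i=t_i^{1/2}\ev,\qquad \ev\circ g=\ev .$$
For a Laurent polynomial $f$ in $Y$,
\begin{equation}\label{bern}
fT_i=T_i\,(s_if)+(t_i^{1/2}-t_i^{-1/2})\frac{f-s_if}{1-Y^{-\alpha_i}}
\qquad\hbox{and}\qquad fg=g\,(g^{-1}f).
\end{equation}
Put
$$F_i=t_i^{-1/2}\,\frac{1-t_iY^{-\alpha_i}}{1-Y^{-\alpha_i}}
\qquad\hbox{and}\qquad \tau_i=T_i-t_i^{1/2}+F_i .$$
The $\tau_i$ are the intertwiners: $\tau_iY^\lambda=Y^{s_i\lambda}\tau_i$.

For $w\in W^0$ let $E_w=\tau_w\one$. Then $E_w$ equals $T_w\one$ plus a combination of the
$T_v\one$ with $v<w$, and
$$Y^\lambda E_w=y_w(\lambda)E_w,\qquad\hbox{where}\quad y_w(\lambda)=y(w^{-1}\lambda),\quad
y(d)=q^{-1},\quad y(\alpha_i)=t_i\ \ (i\ne0).$$
The characters $y_w$, $w\in W$, are distinct. Up to a monomial in the parameters,
$E_{w_\mu}$ is the monic nonsymmetric Macdonald polynomial $E_\mu$, whose coefficients lie
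in $\QQ(q,t_i)$. We write $\den\,E_\mu$ for their least common denominator in
$\ZZ[q^{\pm1},t_i^{\pm1}]$, taken up to a unit. By \cite[Thm.\ 3.1]{RY},
\begin{equation}\label{RYden}
\den\,E_\mu\quad\hbox{divides}\quad\prod_{\beta\in\Inv(w_\mu)}\bigl(1-y(-\beta)\bigr).
\end{equation}

Since $\ev\circ\tau_i=\ev\circ F_i$, we have Cherednik's evaluation formula
\begin{equation}\label{eval}
\ev(E_w)=\prod_{\beta\in\Inv(w)}t_\beta^{-1/2}\,\frac{1-t_\beta\,y(-\beta)}{1-y(-\beta)} .
\end{equation}
Put $\cE_w=E_w/\ev(E_w)$ for $w\in W^0$, and $\cE_w=0$ for $w\notin W^0$. Define a linear
operator $\sigma_i$ by $\sigma_i\cE_w=\cE_{s_iw}$ for $w\in W^0$. The vector $\tau_i\cE_w$
has $Y$-weight $y_{s_iw}$, so it is a multiple of $\cE_{s_iw}$, and applying $\ev$ finds the
multiple. Thus
\begin{equation}\label{sigma}
\tau_i=\sigma_iF_i\qquad\hbox{and}\qquad T_i-t_i^{1/2}=(\sigma_i-1)F_i .
\end{equation}

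\subsection{Singular and critical walls}

Take a monomial in $q$ and the $t_i$, with nonnegative exponents, that involves $q$ and some
$t_i$. Let $\phi$ be an irreducible factor of $1$ minus this monomial. All irreducible
factors in \eqref{RYden} are of this kind. Then $\phi=\Phi_r(u_1)$, where $\Phi_r$ is a
cyclotomic polynomial and $u_1$ is a monomial that is not a proper power. The monomials
congruent to $1$ modulo $\phi$ are the powers of $u=u_1^r$. Let $j>0$ be the degree of $u$
in $q$, and let $h>0$ be its total degree in the $t_i$. For equal parameters $u=q^jt^h$ and
$\phi$ is
$$\phi_{j,h}=\Phi_r(q^{j/r}t^{h/r}),\qquad r=\gcd(j,h).$$
So $\phi_{j,h}$ divides $1-q^at^b$ if and only if $(a,b)$ is a multiple of $(j,h)$, and then
it divides exactly once.

Let $\FF$ be an algebraic closure of the fraction field of
$\QQ[q^{\pm1},t_i^{\pm1}]/(\phi)$, and denote images in $\FF$ by bars. Then $\bar q$ is not
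a root of unity, and the distinct parameters $\bar t_i$ are algebraically independent over
$\QQ$. Choose $\bar q^{1/e}$ and $\bar t_i^{1/2}$, and embed $\AA$ in $\cO=\FF[[\epsilon]]$
by
$$q^{1/e}\mapsto\bar q^{1/e},\qquad t_i^{1/2}\mapsto\bar t_i^{1/2}\exp(\epsilon/2).$$
The image of $\phi$ has order one, and polynomials prime to $\phi$ become units. So on
$\QQ(q,t_i)$ the order $\ord$ in $\epsilon$ is the multiplicity of $\phi$. Moreover
\begin{equation}\label{yexp}
y(\beta)=\bar y(\beta)\exp(\epsilon\,\hgt\,\beta).
\end{equation}
Let $\cL=\cO[X]$. For a nonzero $f\in\FF((\epsilon))[X]$, let $\pol(f)$ be the least integer
$m$ with $\epsilon^mf\in\cL$.

Call an affine coroot $\beta$
$$\hbox{\emph{singular} if }\bar y(\beta)=1,\qquad
\hbox{\emph{critical} if }\bar y(\beta)=\bar t_\beta,\qquad
\hbox{\emph{ordinary} otherwise.}$$
For each $\gamma\in R^\vee$, at most one $\gamma+sd$ is singular and at most one is
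critical. If $\beta$ is critical, then $y(\beta)/t_\beta$ is a power of $u$, and comparing
degrees gives
\begin{equation}\label{centre}
\beta\bigl(\tfrac jh\rho\bigr)=\tfrac jh>0 .
\end{equation}
The elements of $\Inv(w)$ have negative height. By \eqref{eval} and \eqref{yexp}, the order
of $\ev(E_w)$ is therefore
\begin{equation}\label{odef}
o(w)=\#\{\hbox{critical }\beta\in\Inv(w)\}-\#\{\hbox{singular }\beta\in\Inv(w)\}.
\end{equation}
For a character $\chi$, let $\cL_\chi$ be the intersection of $\cL$ with the span of the
$E_w$ for which $\bar y_w=\chi$.

\begin{lemma}\label{blocks}
{\rm(a)} Each $\cL_\chi$ has finite rank, and $\cL=\bigoplus_\chi\cL_\chi$.

\noindent{\rm(b)} Let $v\in W^0$. For a large integer $L$, let $\hat v\in W^0$ be the
element with $\hat v^{-1}x=v^{-1}x+2L\rho$. Then the coefficient of $E_{\hat v}$ in any
element of $\cL$ lies in $\cO$.
\end{lemma}

\begin{proof}
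Let $G$ be the stabilizer of $\bar y$ in $W$. It contains no nontrivial translation, because
$\bar q$ is not a root of unity, so it embeds in $W_0$. We have $\bar y_w=\bar y_v$ if and
only if $w^{-1}v\in G$. Hence the ranks are finite.

The $\cO$-span of the $T_v\one$ with $v\le w$ is the intersection of $\cL$ with the span of
the $E_v$ with $v\le w$, so it is stable under the $Y^\lambda$. On it the $Y^\lambda$
generate a finite commutative algebra over the complete local ring $\cO$. This algebra is a
product of local rings, one for each distinct $\bar y_v$. Its idempotents give (a).

If $g\in G$ and $g\ne1$, the linear part of $g$ moves $\rho$ out of the dominant chamber. So
$g(\xi_v+2L\rho)$ is not dominant for large $L$, and no other element of $W^0$ has the same
character $\chi$ as $\hat v$. The component in $\cL_\chi$ of an element of $\cL$ is then
$cE_{\hat v}$. Here $c\in\cO$, because $c$ is the coefficient of $T_{\hat v}\one$ in that
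component.
\end{proof}

\begin{lemma}\label{psi}
There are $\cO$-linear maps $\psi_i\colon\cL\to\cL$, $0\le i\le n$, whose linear extensions
satisfy, for $w\in W^0$ and $\beta=w^{-1}\alpha_i$,
$$\psi_i\cE_w=\begin{cases}
\cE_{s_iw},&\hbox{if $\beta$ is ordinary,}\\
\epsilon\,(\hgt\,\beta-1)\,\cE_{s_iw},&\hbox{if $\beta$ is critical,}\\
(\epsilon\,\hgt\,\beta)^{-1}(\cE_{s_iw}-\cE_w),&\hbox{if $\beta$ is singular.}
\end{cases}$$
\end{lemma}

\begin{proof}
We define $\psi_i$ on each $\cL_\chi$. A power of $Y^{\alpha_i}/\chi(\alpha_i)-1$ maps
$\cL_\chi$ into $\epsilon\cL_\chi$. Hence $Z=\log(Y^{\alpha_i}/\chi(\alpha_i))$, and every
element of $\cO[[Z]]$, acts on $\cL_\chi$. By \eqref{yexp},
$Z\cE_w=\epsilon\,\hgt(\beta)\,\cE_w$. The type of $\beta$ is determined by
$\chi(\alpha_i)=\bar y(\beta)$. In the three cases, in the order listed,
$$F_i=U,\qquad F_i=(Z-\epsilon)U,\qquad F_i=Z^{-1}U,$$
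where $U$ is a unit of $\cO[[Z]]$. In the first two cases $\tau_i$ maps $\cL_\chi$ into
$\cL$, and we take $\psi_i=\tau_iU^{-1}$. In the third we take
$\psi_i=(T_i-t_i^{1/2})U^{-1}$. The formulas follow from \eqref{sigma}.
\end{proof}

For each $v\in W^0$ fix an element $\hat v$ as in Lemma \ref{blocks}. By \eqref{inv},
$\Inv(v)\subseteq\Inv(\hat v)$, and $2L\rho$ lies in the root lattice. So we can fix an
expression
$$\hat v=s_{i_r}\cdots s_{i_1}v\qquad\hbox{with}\qquad\ell(\hat v)=\ell(v)+r.$$
For $w\in W^0$, a \emph{walk from $w$ to $\hat v$} is a sequence
$w=z_0,z_1,\ldots,z_r=\hat v$ in $W^0$ whose $k$th step is either a \emph{crossing},
$z_k=s_{i_k}z_{k-1}$, or a \emph{fold}, $z_k=z_{k-1}$. With
$\beta=z_{k-1}^{-1}\alpha_{i_k}$, the weight of the $k$th step is given by the table
$$\begin{array}{c|ccc}
&\beta\hbox{ ordinary}&\beta\hbox{ critical}&\beta\hbox{ singular}\\ \hline
\hbox{crossing}&1&\hgt\,\beta-1&1/\hgt\,\beta\\
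\hbox{fold}&0&0&-1/\hgt\,\beta
\end{array}$$
The weight of a walk is the product of the weights of its steps. Define
$$\kappa(w,v)=\hbox{the sum of the weights of the walks from $w$ to $\hat v$},$$
a rational number.

\begin{thm}\label{mainthm}
The number $\kappa(w,v)$ is zero unless $v\le w$ and $\bar y_v=\bar y_w$, and
$\kappa(v,v)\ne0$. There is an $\cO$-basis $\{B_v\ |\ v\in W^0\}$ of $\cL$ such that, for
all $w\in W^0$,
$$E_w=\ev(E_w)\sum_{v\le w}\epsilon^{-o(v)}\,\kappa(w,v)\,B_v .$$
\end{thm}

\begin{proof}
Put $v_k=s_{i_k}\cdots s_{i_1}v$, and let $(z_k)$ be a walk from $w$ to $\hat v$ of nonzero
weight. A character $\chi$ with $\chi(\alpha_i)=1$ is fixed by $s_i$. Folds occur only at
singular walls, so $\bar y_{z_k}=s_{i_k}\bar y_{z_{k-1}}$ at every step. Working back from
the endpoint gives $\bar y_{z_k}=\bar y_{v_k}$ for all $k$. In particular
$\bar y_w=\bar y_v$, and each step has the same type as the corresponding step of $(v_k)$.
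The coroots of the steps of $(v_k)$ are the elements of $\Inv(\hat v)\setminus\Inv(v)$.
Hence
\begin{equation}\label{count}
\#\{\hbox{critical steps}\}-\#\{\hbox{singular steps}\}=o(\hat v)-o(v).
\end{equation}

Next, $z_k\ge v_k$ by descending induction on $k$. Indeed, if $z_k\ge v_k$, then
$v_{k-1}=s_{i_k}v_k<v_k$ lies below both $z_k$ and $s_{i_k}z_k$, by the lifting property of
the Bruhat order. So $w\ge v$. If $w=v$, the length must rise at every step, and $(v_k)$ is
the only walk. Its coroots have negative height, so its weight is not zero. This proves the
first sentence.

Define a linear functional by
$$\Lambda_v(f)=\epsilon^{-o(\hat v)}\cdot
\bigl(\hbox{the coefficient of $\cE_{\hat v}$ in $\psi_{i_r}\cdots\psi_{i_1}f$}\bigr).$$
Since $\ev(E_{\hat v})$ has order $o(\hat v)$, this is a unit times the coefficient of
$E_{\hat v}$ in $\psi_{i_r}\cdots\psi_{i_1}f$. So $\Lambda_v(\cL)\subseteq\cO$, by Lemmas
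\ref{blocks} and \ref{psi}. Expanding with Lemma \ref{psi} and using \eqref{count} gives
$$\Lambda_v(\cE_w)=\epsilon^{-o(v)}\kappa(w,v).$$
Thus $\Lambda_v(E_w)=0$ unless $v\le w$, and $\Lambda_v(E_v)$ is a unit. The bases $E_w$ and
$T_w\one$ are related by a unitriangular matrix. So the matrix $\Lambda_v(T_w\one)$ is
triangular, with entries in $\cO$ and units on the diagonal. Bruhat lower intervals are
finite, so this matrix is invertible over $\cO$. Hence $\cL$ has a basis $B_v$ dual to the
$\Lambda_v$, and $\cE_w=\sum_v\Lambda_v(\cE_w)B_v$.
\end{proof}

For a given $w$, at most $|W_0|$ elements $v$ contribute. A walk has at most $|R^\vee_+|$
singular steps, so each $\kappa(w,v)$ has at most $2^{|R^\vee_+|}$ nonzero terms, however
long $w$ is.

\section{Denominators of Macdonald polynomials}

We now read off the denominators of $E_\mu$ (Theorem \ref{Eden}) and $P_\lambda$
(Theorem \ref{Pden}). We then derive the closed formulas, first for all types and then for
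type $A$. For $w\in W^0$ put
\begin{equation}\label{pdef}
p(w)=\max\{o(v)\ |\ \kappa(w,v)\ne0\}.
\end{equation}

\begin{thm}\label{Eden}
Let $\mu\in P$ and $w=w_\mu$. The multiplicity of $\phi$ in $\den\,E_\mu$ is $p(w)-o(w)$.
Moreover $p(w)=\pol(\cE_w)$, and
\begin{equation}\label{bounds}
0\le p(w)\le\max\{o(v)\ |\ v\in W^0,\ v\le w,\ \bar y_v=\bar y_w\}.
\end{equation}
\end{thm}

\begin{proof}
The $B_v$ are a basis of $\cL$, so Theorem \ref{mainthm} gives $\pol(\cE_w)=p(w)$ and
$\pol(E_w)=p(w)-o(w)$. It also gives the upper bound. The lower bound holds because
$\ev(\cE_w)=1$ and $\ev(\cL)\subseteq\cO$.
\end{proof}

\begin{remark}
Suppose that neither of $\pm w^{-1}\alpha_i$ is critical. The proof of Lemma \ref{psi} shows
that $\sigma_i$ exchanges $\cL_{\bar y_w}$ and $\cL_{\bar y_{s_iw}}$ (in the singular case
$\sigma_i=1+\psi_iZ$). So $p(s_iw)=p(w)$. Thus $p$ is constant on the regions into which the
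finitely many critical walls cut the dominant chamber. For a given $\phi$, one finite
computation therefore handles all $\mu$.
\end{remark}

Let $\lambda$ be dominant and let $\lambda^*=-w_0\lambda$. The alcoves of the elements of
$W_0w_\lambda$ are the alcoves with vertex $\lambda^*$. Choose
$\tilde w_\lambda\in W^0\cap W_0w_\lambda$ so that every critical coroot vanishing at
$\lambda^*$ is positive on the alcove of $\tilde w_\lambda$. By \eqref{centre}, one finds
such an alcove by moving a short distance from $\lambda^*$ towards a generic point near
$\frac jh\rho$.

Let $W_0(t)=\sum_{u\in W_0}t_u$ and
$\mathbf e=W_0(t)^{-1}\sum_{u\in W_0}t_u^{1/2}T_u$. Up to a monomial, the monic symmetric
Macdonald polynomial $P_\lambda$ is $\sum_ut_u^{1/2}T_uE_\lambda$, summed over minimal coset
representatives for the stabilizer of $\lambda$ in $W_0$ \cite[\S5.7]{Mac2}. Hence
$\den\,P_\lambda$ divides $\den\,E_\lambda$. Also $P_\lambda$ is $\mathbf eE_\lambda$ times
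a nonzero function of the $t_i$ alone, and such a function is a unit of $\cO$.

\begin{thm}\label{Pden}
The multiplicity of $\phi$ in $\den\,P_\lambda$ is $p(\tilde w_\lambda)-o(w_\lambda)$.
\end{thm}

\begin{proof}
Put $\cP=\mathbf e\cE_{w_\lambda}$ and $\tilde w=\tilde w_\lambda$. Then $P_\lambda$ is a
unit times $\epsilon^{o(w_\lambda)}\cP$, so we must show that $\pol(\cP)=p(\tilde w)$. By
\eqref{sigma}, $\mathbf e\cE_w=\mathbf e\cE_{s_iw}$ when $i\ne0$ and $w,s_iw\in W^0$. Hence
$\cP=\mathbf e\cE_w$ for every $w\in W^0\cap W_0w_\lambda$. As $\mathbf e$ preserves $\cL$,
this gives $\pol(\cP)\le p(\tilde w)$.

For the reverse inequality we use the usual expansion
\begin{equation}\label{PinE}
W_0(t)\,\cP=\sum_{w\in W_0w_\lambda}c_w\cE_w,\qquad
c_w=\prod_{\gamma\in R^\vee_+}\frac{1-t_\gamma y_w(\gamma)}{1-y_w(\gamma)} .
\end{equation}
To check it, note first that $c_w=0$ if $w\notin W^0$. In that case some simple coroot
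$\alpha_k$ vanishes at $\lambda^*$ and is negative at $\xi_w$, and the factor for
$\gamma=-w\alpha_k$ is zero. Next, $c_wF_i(y_w)$ is unchanged by $w\mapsto s_iw$ for
$i\ne0$. So the sum is fixed by $\mathbf e$, by \eqref{sigma}, and it equals
$(\sum c_w)\cP$. Finally $\sum c_w=W_0(t)$ by Macdonald's identity \cite{Mac1}.

By the theorem of Pittie and Steinberg, $\ZZ[P^\vee]$ is free over its $W_0$-invariants, and
the pairing given by the Weyl character formula is perfect (see \cite[\S1.6]{KL}). Dual
bases give elements $a_m,b_m\in\ZZ[P^\vee]$ with
$$\sum_ma_m\cdot u(b_m)=\delta_{u,1}\prod_{\gamma\in R^\vee_+}(1-Y^\gamma)
\qquad\hbox{for }u\in W_0 .$$
The operator $f=\sum_ma_m(y_{\tilde w})\,b_m(Y)$ preserves $\cL$, and \eqref{PinE} gives
$$W_0(t)\,f\cP=\prod_{\gamma\in R^\vee_+}\bigl(1-t_\gamma y_{\tilde w}(\gamma)\bigr)\,
\cE_{\tilde w}.$$
If a factor on the right were not a unit, then $-\tilde w^{-1}\gamma$ would be a critical
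coroot that vanishes at $\lambda^*$ and is negative on the alcove of $\tilde w$. There is no
such coroot, so $p(\tilde w)\le\pol(\cP)$.
\end{proof}

For the rest of the paper the parameters are equal. Let $d_1\ge\cdots\ge d_n$ be the degrees
of $W_0$. For $w\in W^0$ and $s\ge1$, the set
$$I_s=\{\gamma\in R^\vee_+\ |\ \langle\xi_w,\gamma\rangle<s\}$$
is a lower ideal of the poset of positive coroots. In any such ideal, the numbers of coroots
of heights $1,2,3,\ldots$ form a partition \cite{ST,ABCHT}. Let
$m_1^{(s)}\ge\cdots\ge m_n^{(s)}\ge0$ be the conjugate partition for $I_s$; these numbers
are the \emph{exponents} of $I_s$. They increase weakly with $s$. By Kostant's theorem they
equal $d_i-1$ when $I_s=R^\vee_+$, that is, when $s>\langle\xi_w,\varphi\rangle$.

\begin{thm}\label{hookthm}
Let $w=w_\mu$, let $M=\lfloor\langle\xi_w,\varphi\rangle\rfloor$, and put
$$D_\mu=\prod_{s=1}^M\prod_{i=1}^n\bigl(1-q^st^{m_i^{(s)}+1}\bigr).$$
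\noindent{\rm(a)} The coefficients of $D_\mu E_\mu$ lie in $\ZZ[q^{\pm1},t^{\pm1}]$. If
$\mu$ is dominant, so do those of $D_\mu P_\mu$.

\noindent{\rm(b)} The multiplicity of $\phi_{j,h}$ in $D_\mu/\den\,E_\mu$ is at most the
number of degrees $d_i$ divisible by $h$.

\noindent{\rm(c)} If $h=1$, or if $h$ divides no degree, then $p(w)=0$. So $\phi_{j,h}$ has
multiplicity $-o(w)$ in $\den\,E_\mu$.
\end{thm}

\begin{proof}
For an ideal $I$ with exponents $m_i$, telescoping gives
$$\prod_{\gamma\in I}\frac{1-q^st^{\hgt\,\gamma+1}}{1-q^st^{\hgt\,\gamma}}
=\prod_{i=1}^n\frac{1-q^st^{m_i+1}}{1-q^st}.$$
Divide this identity for $R^\vee_+$ by the identity for $I_s$. Then \eqref{inv} and
\eqref{eval} give
\begin{equation}\label{tele}
\ev(E_w)=t^{-\ell(w)/2}\prod_{s=1}^{M'}\prod_{i=1}^n
\frac{1-q^st^{d_i}}{1-q^st^{m_i^{(s)}+1}}\qquad\hbox{for every }M'\ge M.
\end{equation}
Put $Q=\prod_{s\le M}\prod_i(1-q^st^{d_i})$, so that $o(w)=\ord\,Q-\ord\,D_\mu$.

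If $zs_\beta<z$ in $W$, with $\beta=\gamma+sd>0$, then
$\langle\xi_z,\gamma\rangle<-s\le0$. So $s_\beta\xi_z$ lies on the segment from $\xi_z$ to
$s_\gamma\xi_z$. It follows that $\xi_v$ lies in the convex hull of $W_0\xi_w$ whenever
$v\le w$, and hence $\langle\xi_v,\varphi\rangle\le\langle\xi_w,\varphi\rangle$. For such
$v\in W^0$, formula \eqref{tele} applies to $v$ with $M'=M$ and shows that
$o(v)\le\ord\,Q$. By \eqref{bounds}, $0\le p(w)\le\ord\,Q$.

The multiplicity of $\phi_{j,h}$ in $D_\mu/\den\,E_\mu$ is $\ord\,Q-p(w)$, so it lies
between $0$ and $\ord\,Q\le\#\{i\ |\ h\hbox{ divides }d_i\}$. Together with \eqref{RYden},
this proves (a), (b) and the second case of (c).

Let $h=1$ and $v\in W^0$. Formula \eqref{tele} for $v$, with $M'$ large, gives
$$o(v)=n-\#\{(r,i)\ |\ r\ge1,\ m_i^{(rj)}+1=r\}.$$
For each $i$, the integer $m_i^{(rj)}+1-r$ is nonnegative at $r=1$, falls by at most one
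when $r$ increases by one, and tends to $-\infty$. So it vanishes for some $r$. Hence
$o(v)\le0$ for all $v$, and $p(w)=0$ by \eqref{bounds}.
\end{proof}

\begin{remark}
Part (c) is closely related to Cherednik's list \cite{Ch2} of the parameters at which the
evaluation pairing degenerates. Parts (a) and (b) hold at those parameters as well.
\end{remark}

Now let $R$ be of type $A_{N-1}$. We label the polynomials by $\mu\in\ZZ^N$; they have the
same coefficients as the polynomials of type $GL_N$. Let $x=(x_1\ge\cdots\ge x_N)$ be a real
vector, and put $x_{N+1}=-\infty$. Given $j,h\ge1$, form a directed graph on
$\{1,\ldots,N\}$ with an arrow
$$i\to k\qquad\hbox{if}\qquad i+1-k=rh\quad\hbox{and}\quad x_k-x_i\le rj
\quad\hbox{for some }r\in\ZZ .$$
A \emph{wheel} is a directed cycle of length $h$. A \emph{hook} is a pair $(k,i)$ with
$1\le k\le i\le N$ such that
$$i+1-k=rh\qquad\hbox{and}\qquad x_k-x_i\le rj<x_k-x_{i+1}\qquad\hbox{for some }r\ge1 .$$
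Let $H_{j,h}(x)$ be the number of hooks, and let $C_{j,h}(x)$ be the largest number of
wheels with pairwise disjoint vertex sets.

For a partition $\lambda$ the hooks have a familiar meaning. Extend the $N$ rows of its
diagram infinitely to the left. Then $H_{j,h}(\lambda)$ counts the boxes for which
$(\mathrm{arm},\mathrm{leg}+1)$ is a multiple of $(j,h)$.

\begin{thm}\label{typeA}
Let $\mu\in\ZZ^N$, and let $x(\mu)$ be the decreasing rearrangement of
$(\mu_1+\frac1N,\mu_2+\frac2N,\ldots,\mu_N+\frac NN)$. Let $\lambda$ be a partition with at
most $N$ parts. In $N$ variables,
$$\den\,E_\mu=\prod_{j,h\ge1}\phi_{j,h}^{\,H_{j,h}(x(\mu))-C_{j,h}(x(\mu))}
\qquad\hbox{and}\qquad
\den\,P_\lambda=\prod_{j,h\ge1}\phi_{j,h}^{\,H_{j,h}(\lambda)-C_{j,h}(\lambda)} .$$
\end{thm}

\begin{proof}
Fix $j$ and $h$, drop them from the notation, and put $a=\lfloor N/h\rfloor$. Let
$\gamma_{ik}$ be the coroot $x\mapsto x_i-x_k$. We shall prove that, for $w\in W^0$,
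\begin{equation}\label{op}
o(w)=a-H(\xi_w)\qquad\hbox{and}\qquad p(w)=a-C(\xi_w).
\end{equation}

\emph{Step 1: the formula for $o(w)$.} Write $x=\xi_w$, and consider the pairs $k\le i\le N$
with $i+1-k=rh$ for some $r\ge1$. By \eqref{inv}, the critical elements of $\Inv(w)$
correspond to the pairs with $rj<x_k-x_i$. The singular elements correspond to the pairs
with $i<N$ and $rj<x_k-x_{i+1}$. There are $a$ pairs with $i=N$, and they all satisfy
$rj<x_k-x_{i+1}$. Subtracting as in \eqref{odef} gives $o(w)=a-H(x)$.

If $h=1$, every vertex carries a loop, so $C=N=a$, and $p(w)=0$ by
Theorem \ref{hookthm}(c). In Steps 2--4 we assume $h\ge2$.

\emph{Step 2: wheels of a character.} Let $\TT=\mathrm{Hom}(P^\vee,\FF^\times)$, and extend
its elements by $\chi(d/e)=\bar q^{-1/e}$. For $\chi\in\TT$, draw an arrow $i\to k$ if
$\chi(\beta)=\bar t$ for some positive $\beta=\gamma_{ik}+sd$. Let $C(\chi)$ be the largest
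number of disjoint wheels in this graph.

The critical coroots are the $\gamma_{ik}+rjd$ with $i+1-k=rh$. So the map
$\beta\mapsto w^{-1}\beta$ identifies the graph of $\bar y_w$ with the graph of $\xi_w$, and
$C(\bar y_w)=C(\xi_w)$. In the graph of $\xi$, any $h$ consecutive vertices form a wheel, so
$C(\bar y)=a$. We need two further properties.
\begin{itemize}
\item[(i)] $C(g\chi)=C(\chi)$ for $g\in\Omega$, and $C(s_i\chi)\ge C(\chi)-1$. If
$\chi(\alpha_i)\ne\bar t$, then $C(s_i\chi)\ge C(\chi)$.
\item[(ii)] For each $c$, the set $\{\chi\ |\ C(\chi)\ge c\}$ is a finite union of
irreducible closed subsets of $\TT$, on none of which is any $Y^{\alpha_i}$ identically $1$.
\end{itemize}
Property (i) holds because $g$ permutes the positive affine coroots, and $s_i$ permutes
those other than $\alpha_i$.

For (ii), the integers $s$ attached to the arrows of a wheel are nonnegative. Their sum is
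$j$, because $\bar q^j\bar t^h=1$ and $\bar q$ is not a root of unity. So there are finitely
many possible systems of $c$ disjoint wheels, and each defines a finite union of cosets of a
subtorus. On such a coset, the function attached to $\gamma_{kl}+sd$ is nonconstant unless
$k$ and $l$ lie in the same wheel. In that case its value is $\bar q^{s'}\bar t^{\,r}$ with
$s'\in\ZZ$ and $0<r<h$, and this is not $1$.

\emph{Step 3: $p(w)\le a-C(\xi_w)$.} We first show that $C(x)\le H(x)$ for every $x$. Put
$\eta_i=x_i+ij/h$. Then $i\to k$ means that $k\equiv i+1\pmod h$ and
$\eta_k\le\eta_i+j/h$. The pair $(k,i)$ is a hook when $k\le i$, $i\to k$ and
$\eta_{i+1}<\eta_k$. It is enough to show that every wheel contains the first entry of some
hook.

Suppose that a wheel contains no such vertex. Let $m$ be its largest vertex, and follow the
wheel periodically as $m\to k_1\to k_2\to\cdots$. We claim that $m+s-1\to k_s$ for all
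$s\ge1$, which is absurd since the graph is finite. The claim holds for $s=1$. If it holds
for $s$, then $\eta_{m+s}\ge\eta_{k_s}$, because $k_s\le m+s-1$ and $(k_s,m+s-1)$ is not a
hook. So $m+s\le N$, and
$$\eta_{k_{s+1}}\le\eta_{k_s}+j/h\le\eta_{m+s}+j/h .$$
Also $k_{s+1}\equiv m+s+1\pmod h$. Thus $m+s\to k_{s+1}$, which proves the claim.

Now if $v\in W^0$ and $\bar y_v=\bar y_w$, then
$o(v)=a-H(\xi_v)\le a-C(\xi_v)=a-C(\xi_w)$. The upper bound in \eqref{bounds} finishes this
step.

\emph{Step 4: $p(w)\ge a-C(\xi_w)$.} Put $c=C(\xi_w)$. For $\chi\in\TT$, let $\fm_\chi$ be
the maximal ideal of $\cO[P^\vee]$ generated by $\epsilon$ and the
$Y^\lambda-\chi(\lambda)$. Define
$$J=\bigcap_{\chi\in\TT}\fm_\chi^{\,C(\chi)-c},$$
where a power with nonpositive exponent is the whole ring. By \eqref{bern},
$$\ev\circ fg=\ev\circ(g^{-1}f)\qquad\hbox{and}\qquad\ev\circ fT_i=\ev\circ f',
\qquad\hbox{where}\quad f'=t^{1/2}f+F_i\,(s_if-f).$$
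Note that $f'$ lies in $\cO[P^\vee]$. We claim that $f\in J$ implies $g^{-1}f\in J$ and
$f'\in J$. The first assertion follows from (i).

For the second, suppose first that $\chi(\alpha_i)\ne1$. Then $F_i$ lies in the local ring
at $\fm_\chi$, and it lies in the maximal ideal of that ring if $\chi(\alpha_i)=\bar t$.
Since $s_if\in\fm_\chi^{\,C(s_i\chi)-c}$, property (i) gives
$f'\in\fm_\chi^{\,C(\chi)-c}$. Now let $\chi$ be arbitrary. By (ii), it lies in the closure
of the set of $\chi'$ with $C(\chi')\ge C(\chi)$ and $\chi'(\alpha_i)\ne1$. For fixed $m$,
the condition $f'\in\fm_{\chi'}^m$ is closed in $\chi'$: it says that the coefficient of
$\epsilon^s$ in $f'$ vanishes to order at least $m-s$ at $\chi'$, for each $s<m$. This
proves the claim.

Since $C(\bar y)=a$, every $f\in J$ satisfies $\ev(f\one)=f(y)\in\epsilon^{a-c}\cO$. The
$T_v\one$ span $\cL$, so the claim gives
$$\ev(f\cL)\subseteq\epsilon^{a-c}\cO\qquad\hbox{for all }f\in J.$$
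The set $\{\chi\ |\ C(\chi)>c\}$ is closed and does not contain $\bar y_w$. Choose
$f_0\in\FF[P^\vee]$ vanishing on this set but not at $\bar y_w$. Then $f=f_0^N$ lies in $J$,
and $f(y_w)$ is a unit. Applying $\ev\circ f$ to $\epsilon^{p(w)}\cE_w\in\cL$ gives
$p(w)\ge a-c$. This completes the proof of \eqref{op}.

\emph{Step 5: conclusion.} Take $\xi=-(\frac1N,\ldots,\frac NN)$. Then $\xi_{w_\mu}$ is the
decreasing rearrangement of $\xi-\mu$. So $x(\mu)$ lies in the alcove of $w_{\mu^*}$, where
$\mu^*=-w_0\mu$. The diagram automorphism exchanges $E_\mu$ with $E_{\mu^*}$ and $P_\lambda$
with $P_{\lambda^*}$, and it preserves denominators. The first formula now follows from
Theorem \ref{Eden} and \eqref{op}.

For the second formula, apply Theorem \ref{Pden} to $\lambda^*$. By the choice of
$\tilde w_{\lambda^*}$, a critical coroot is positive on its alcove exactly when it is
nonnegative at $\lambda$. So $p(\tilde w_{\lambda^*})=a-C(\lambda)$. For $k\le i$ and an
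integer $s\ge1$, we have $x(\lambda)_k-x(\lambda)_i\le s$ if and only if
$\lambda_k-\lambda_i\le s$. So $o(w_{\lambda^*})=a-H(\lambda)$.
\end{proof}

\begin{remark}
The polynomial can be specialized at $\phi_{j,h}=0$ if and only if $H_{j,h}=C_{j,h}$.
Suppose that $h\ge2$ and $x_i-x_{i+h-1}>j$ for all $i\le N-h+1$. Then there are no hooks,
and so there is no pole. This recovers the regularity statements of \cite{FJMM} and
\cite{Ka} for admissible labels. The ideal $J$ refines the multi-wheel conditions of
\cite{Ka} by prescribing orders of vanishing.
\end{remark}

\section{Examples}

\subsection{Type $A_1$}

Let $w_\mu$ have length $\ell$, so that $\ell<x_1-x_2<\ell+1$. The product \eqref{RYden} is
$\prod_{s=1}^\ell(1-q^st)$. For $h=1$, the pair $(2,2)$ is always a hook, $(1,1)$ is a hook
when $j\le\ell$, and $(1,2)$ is a hook when $\ell<2j$. Since $C_{j,1}=2$,
$$\den\,E_\mu=\prod_{\ell/2<s\le\ell}(1-q^st).$$
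For $\ell=2$, the two constant terms of $E_{-2\omega}$ computed in \cite[\S4.1]{RY} do
combine as predicted:
$$\frac{1-t}{1-qt}+\frac{1-t}{1-q^2t}\cdot\frac{(1-t)q}{1-qt}=\frac{(1-t)(1+q)}{1-q^2t}.$$

To illustrate Theorem \ref{mainthm}, take $\phi=1-qt$ and $v=1$, with $\hat v=s_1s_0$. There
is one walk of nonzero weight from $s_0$ to $\hat v$. It folds at the singular coroot
$\alpha_1-d$, with weight $-1$, and then crosses the critical coroot $-\alpha_1+2d$, with
weight $-2$. So $\kappa(s_0,1)=2$. As $o(1)=0$ and $o(s_0)=-1$, the polynomial
$E_{2\omega}$ has a simple pole at $qt=1$.

\subsection{Types $A_2$ and $A_3$}

The weight $\mu=(-1,1,0)$ is the weight $s_1s_2\rho$ of \cite[\S4.2]{RY}, where the eight
walks have common denominator $(1-qt)(1-qt^2)(1-q^2t^2)$. Here
$x(\mu)=(\frac53,1,-\frac23)$, and
$$\begin{array}{c|ccc}
(j,h)&(1,1)&(1,2)&(2,2)\\ \hline
\phi_{j,h}&1-qt&1-qt^2&1+qt\\
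H_{j,h}&5&1&2\\
C_{j,h}&3&1&1
\end{array}$$
So $\den\,E_\mu=(1-qt)^2(1+qt)$, and the factor $1-qt^2$ cancels. For $\mu=(0,1,3)$ the
product \eqref{RYden} has six factors, and Theorem \ref{typeA} gives
$(1-qt)(1-q^2t)(1-q^3t^2)$. This agrees with the value recorded in \cite{CGL}, where the
label is written $310$.

For $\lambda=(4,2,1,0)$ and $(j,h)=(1,2)$, the hooks are $(2,3)$ and $(3,4)$. The wheels are
$\{2,3\}$ and $\{3,4\}$, which overlap. So $P_\lambda$ has a simple pole at $qt^2=1$. Its
principal specialization does not detect this pole, since $o(w_\lambda)=0$.

\subsection{Type $D_4$}\label{D4}

By \eqref{op}, in type $A$ the number $p(w)$ depends only on the specialized eigenvalue
$\bar y_w$. This fails in type $D_4$. Use the standard coordinates, with $\rho=(3,2,1,0)$,
and take $\phi=1-qt^2$ and $\xi=\rho/6$. The walls
$$x_2-x_4=1,\qquad x_2+x_4=1,\qquad x_1+x_3=2$$
are singular and mutually orthogonal. Let $w$ be the product of the reflections in them.
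Then $\bar y_w=\bar y$ and $\xi_w=\frac16(11,10,9,0)$, and $w=w_\mu$ for $\mu=(2,2,2,0)$.

The singular elements of $\Inv(w)$ correspond to the three walls above. The critical
elements correspond to the four walls
$$x_3-x_4=1,\qquad x_3+x_4=1,\qquad x_2+x_3=2,\qquad x_1+x_2=3 .$$
So $p(w)\ge o(w)=1$, whereas $p(1)=0$. Thus no count of wheels in the eigenvalue alone can
replace \eqref{pdef} for general root systems.

\end{document}
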